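# What Does It Take for Taxes to Improve Congestion on All Networks?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a planner who knows neither the network nor how its users trade time for money can steer traffic to an optimum without ever making congestion worse. Brown and Marden showed that tolls computed from each edge's latency function alone cannot help on one network without doing harm on another. We let each edge remember its own traffic, and consider three further resources: a known positive lower bound on toll sensitivity, a lottery among users, and market-clearing prices. With any two of them, local tolls reach optimal congestion on every network and never exceed the untolled level. With only one, tolls that never do harm cannot lower the price of anarchy at all. Our main mechanism needs no information about sensitivities. It sells permits for yesterday's flow and adds a random marginal-cost surcharge of arbitrarily small mean. Total latency then falls monotonically to its minimum, and the steady-state permit prices are exactly the optimal fixed tolls of a fully informed planner.

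## I. Introduction

A planner who puts prices on shared infrastructure rarely knows how its users will respond. It is therefore natural to ask two things of a pricing policy. It should lead to an efficient outcome, and it should never leave the system worse off than no policy would.

In non-atomic routing, marginal-cost tolls meet both demands when all users have the same known value of time [1], [2]. They are also *network-agnostic*: an edge computes its toll without knowing anything about the other edges. When values of time differ, optimal tolls still exist, but the known constructions require the network, the demand and the distribution of values of time [3]–[6].

Brown and Marden [7] asked what can be done safely without this information. They defined the *perversity index* (PI) of a mechanism as the worst ratio of tolled to untolled congestion. They then considered mechanisms $T$ that assign a toll function to each latency function, and users whose sensitivity to tolls may be arbitrarily small. On general networks, any such mechanism that improves the price of anarchy (PoA) is perverse:

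$$\mathrm{PoA}(\mathcal G,T)<\mathrm{PoA}(\mathcal G,\emptyset)\ \Longrightarrow\ \mathrm{PI}(\mathcal G,T)>1. \tag{1}$$

They proposed information about the network as a possible remedy. An edge can, however, do more than apply a fixed formula while still knowing nothing about the network. It can remember its past traffic, charge randomly chosen users different amounts, or let its price adjust until a quota is met. This raises two questions:

1. Can a network-agnostic mechanism be both non-perverse and optimal on all networks, for all heterogeneous populations?
2. If so, which resources does it need?

Theorem 1 answers both. For mechanisms with memory, we consider a known sensitivity floor, a lottery, and clearing prices. Any two of these give

$$\mathrm{PI}(\mathcal G,T)=\mathrm{PoA}(\mathcal G,T)=1,$$

where perversity is measured on every day and the price of anarchy in the long run. With only one of them, (1) continues to hold, however the mechanism adapts over time.

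The strongest guarantees come from combining a lottery with clearing prices. Theorem 2 gives a time-invariant rule under which congestion decreases monotonically to the optimum, whichever equilibria are played. Theorem 3 shows that a one-shot version has price of anarchy exactly 1. It thus plays the role of marginal-cost tolls for an unknown heterogeneous population. Theorem 4 treats the other two pairs of resources. Finally, Theorem 5 shows that continuous toll functions reach the optimum with bounded payments, at the cost of a harm that can be made small on each instance.

## II. Model and Related Work

### A. Routing Game

A *routing problem* consists of a directed network with $n$ vertices and edge set $E$, a latency function for each edge, and a population. Each latency function $\ell_e:[0,\infty)\to[0,\infty)$ is nondecreasing, convex and continuously differentiable.

Each user $x\in[0,r]$ has an origin, a destination and a toll sensitivity $s_x\in[S_{\rm L},S_{\rm U}]$, all measurable in $x$. The planner knows only the bounds $0\le S_{\rm L}<S_{\rm U}$. Every population satisfies $\inf_x s_x>0$, so $S_{\rm L}=0$ means that no positive lower bound is known. We call $v_x=1/s_x$ the user's value of time.

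An *assignment* gives each user a distribution over the simple paths from its origin to its destination. Let $F\subset\mathbb R^E$ be the polytope of edge flows generated by assignments. The total latency and the marginal costs are

$$\mathcal L(f)=\sum_e f_e\ell_e(f_e),\qquad m_e(f_e)=\ell_e(f_e)+f_e\ell_e'(f_e).$$

Thus $\mathcal L$ is convex, with gradient $m(f)\ge0$. We write $f^*$ for a minimizer and $\mathcal L^*$ for the minimum. For $c\in\mathbb R^E$ and a path $p$, let $c(p)=\sum_{e\in p}c_e$.

Given a flow $f$ and tolls $\tau\ge0$, user $x$ chooses paths minimizing

$$v_x\sum_{e\in p}\ell_e(f_e)+\tau(p). \tag{2}$$

Let $\mathrm{BR}(f,\tau)\subseteq F$ be the set of flows generated by such choices. These assignments minimize a linear functional over the weak\*-compact convex set of all assignments. Hence $\mathrm{BR}$ has nonempty compact convex values and a closed graph. The same holds for countable convex combinations of such correspondences. For each problem, fix an upper bound $\Lambda>0$ on the first term of (2), over all users, paths and $f\in F$.

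Let $\mathcal G$ be the class of all routing problems. Let $\mathcal G_d$ be the subclass whose latencies are polynomials of degree at most $d$ with nonnegative coefficients.

### B. Taxation Mechanisms and Performance Metrics

The same routing problem is played on days $t=0,1,2,\dots$. Day 0 is untolled and produces a Nash flow $f^0\in\mathrm{BR}(f^0,0)$. For each later day, a *network-agnostic mechanism* specifies the following.

- **Tickets.** There are countably many tickets $j$, with probabilities $w_j>0$ that do not depend on the routing problem. Users draw tickets before choosing routes, so the holders of ticket $j$ form a copy of the population scaled by $w_j$. We write $g^j\in F$ for this group's flow divided by $w_j$. The total flow is $f=\sum_jw_jg^j$.
- **Rules.** Each edge has a rule mapping its group flows $(g_e^j)_j$ to a set of permitted toll vectors $(\tau_e^j)_j$, with entries in $[0,\infty]$. The rule depends only on the day, on $\ell_e$, and on the edge's own past flows and tolls. On bounded sets of flows it is upper hemicontinuous, with nonempty compact connected values, in the product topologies.

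An *equilibrium* consists of group flows and finite permitted tolls such that $g^j\in\mathrm{BR}(f,\tau^j)$ for all $j$. A mechanism must admit an equilibrium on every problem after every history. A *run* is a sequence of daily equilibria, with total flows $f^0,f^1,\dots$.

The three resources are:

- a **floor**, meaning $S_{\rm L}>0$;
- a **lottery**, meaning more than one ticket (otherwise the mechanism is *anonymous*);
- **clearing prices**, meaning rules that may be multivalued or infinite (otherwise the tolls are continuous functions of the flows, and the mechanism is *posted*).

For example, a market for $q$ permits has price $0$ below flow $q$, any price at flow $q$, and price $\infty$ above it.

Taking suprema over all problems in the class and all runs, with $0/0=1$, we define

$$\mathrm{PI}(\mathcal G,T)=\sup\ \sup_{t\ge0}\frac{\mathcal L(f^t)}{\mathcal L(f^0)},\qquad \mathrm{PoA}(\mathcal G,T)=\sup\ \limsup_{t\to\infty}\frac{\mathcal L(f^t)}{\mathcal L^*}.$$

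For a mechanism that ignores time and history, these are the metrics of [7]. Roughgarden [8] proved that without tolls,

$$\mathrm{PoA}(\mathcal G_d,\emptyset)=\big(1-d(d+1)^{-(d+1)/d}\big)^{-1}. \tag{3}$$

### C. Related Work

With full information, fixed tolls can induce an optimal flow for heterogeneous users [3]–[6]. In [4]–[6] they arise as multipliers of constraints that hold each edge to its optimal flow. Our permit prices are multipliers of the same kind, but nobody needs to know the optimal flow. Fleischer [9] bounded such tolls in single-source networks, and our Lemma 2.2 contains an analogous bound.

The closest work on local tolls is by Brown and Marden. In [7] they characterize the non-perverse mechanisms for parallel networks. In [10] they show that, given a floor, the tolls $\kappa m_e$ approach optimality as $\kappa\to\infty$ (see also [11]). That result gives no exact guarantee against harm, and its payments diverge. Our Theorem 4 adds correction terms to those tolls. Hill and Brown [12] obtain guarantees against harm for altruistic users on series-parallel networks. We know of no earlier nontrivial network-agnostic mechanism that is non-perverse on all networks for heterogeneous users.

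Adaptive tolls have mostly been studied for a common value of time [2], [13]–[15]. For heterogeneous users, Jalota et al. [16] prove regret bounds in a model with fixed travel times and capacities, and Fujishima [17] assumes that the distribution of values of time is known.

Several of our ingredients have precedents. Edge permits with day-to-day adjustment by a central manager appear in [18]. Randomizing prices within a single equilibrium is the idea of [19]. Moving incentives along the gradient of social cost appears in [20]. Our convergence proof follows the pattern of the Frank–Wolfe method [21], and our two-tier toll resembles the price–quantity hybrid of Roberts and Spence [22].

## III. Our Contributions

The following variant of an example in [7] shows what a safe mechanism has to prevent.

**Example 1.** Two unit masses of users have access to a road with latency $\ell(\xi)=\xi$. The first has value of time $1$ and a private bypass of latency $3/2$. The second has value of time $9$ and a private bypass of latency $1$. Without tolls, the first takes the road, the second takes its bypass, and the total latency is $2$.

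The marginal-cost toll $\tau(\xi)=\xi$ drives all of the first class off the road. A mass $0.9$ of the second class takes its place, and the total latency rises to $2.41$.

The optimum has total latency $31/16$. It keeps $3/4$ of the first class on the road and none of the second. It is supported by tolls of $9/4$ on the road and $3/2$ on the slower bypass. The planner must therefore stop vacated space from being refilled by the wrong users, and may have to toll an uncongested edge to do so.

### A. Any two resources suffice, and no single one does

**Theorem 1.** *Fix $0\le S_{\rm L}<S_{\rm U}$.*

1. *With any two of a floor, a lottery and clearing prices, there is a network-agnostic mechanism $T$ with $\mathrm{PI}(\mathcal G,T)=\mathrm{PoA}(\mathcal G,T)=1$.*
2. *With at most one of them, every network-agnostic mechanism $T$ satisfies, for every $d\ge1$,*
$$\mathrm{PoA}(\mathcal G_d,T)<\mathrm{PoA}(\mathcal G_d,\emptyset)\ \Longrightarrow\ \mathrm{PI}(\mathcal G_d,T)>1.$$

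The second part uses only two kinds of edges. Fix $d\ge1$ and $b\in(0,1]$. An *X-edge* has latency $\xi^d$ and day-0 flow $1$. A *Y-edge* has constant latency $1$ and day-0 flow $b$. A *test problem* is a routing problem, together with a day-0 Nash assignment, in which every edge is of one of these kinds.

**Lemma 1.1.** *Suppose that $T$ has at most one of the three resources and that $\mathrm{PI}(\mathcal G_d,T)=1$. Then every test problem has a run with $f^t=f^0$ for all $t$.*

We prove this lemma, and all later theorems, in the Appendix.

*Proof of Theorem 1.* For part 1, Theorem 2 covers a lottery with clearing prices. Theorem 4, with $\kappa=t/S_{\rm L}$ on day $t$, covers the other two pairs.

For part 2, suppose that $\mathrm{PI}(\mathcal G_d,T)=1$. Place one X-edge in parallel with one Y-edge, with demand $1+b$. By Lemma 1.1, some run has total latency $1+b$ forever. The optimum sends $(d+1)^{-1/d}$ along the X-edge and has total latency $1+b-d(d+1)^{-(d+1)/d}$. As $b\to0$, the ratio tends to (3). ∎

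### B. Permits and a lottery lead monotonically to the optimum

Fix tickets $j=0,1,2,\dots$ and numbers $0=\theta_0<\theta_1<\cdots$ tending to infinity. The *permit mechanism* charges

$$\tau_e^j=\pi_e+\theta_j\,m_e(f_e), \tag{4}$$

where $\pi_e$ clears a market among the holders of ticket 0:

$$\pi_e\ge0,\qquad g_e^0\le q_e,\qquad \pi_e\,(q_e-g_e^0)=0. \tag{5}$$

The quota on day $t$ is yesterday's total flow, $q_e=f_e^{t-1}$. In words, the edge sells $w_0f_e^{t-1}$ permits to group 0. Everyone else may use the edge at the permit price plus a surcharge.

**Theorem 2.** *Let $S_{\rm L}\ge0$. Every routing problem has a constant $B$, independent of the lottery, for which the permit mechanism satisfies the following.*

1. *After every history there is an equilibrium with all $\pi_e\le B$. If the users share an origin, one can take $B=(n+1)\Lambda$.*
2. *In every run, $\mathcal L(f^0)\ge\mathcal L(f^1)\ge\cdots$ and $\mathcal L(f^t)\to\mathcal L^*$.*
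3. *Suppose that the $m_e$ are Lipschitz on $[0,r]$, and that $\sum_{j:\theta_j\ge u}w_j\ge cu^{-a}$ for all $u\ge1$, where $c>0$ and $a\ge1$. Then $\mathcal L(f^t)-\mathcal L^*=O(t^{-1/a})$, uniformly over runs.*
4. *The surcharges paid in any equilibrium total at most $\bar\theta\,\langle m(f),f\rangle$, where $\bar\theta=\sum_jw_j\theta_j$.*

For instance, take $a>1$, $w_0=1-\epsilon$, and $w_j=\epsilon2^{-j}$, $\theta_j=2^{j/a}$ for $j\ge1$. Then only an $\epsilon$ fraction of users is surcharged, and $\bar\theta=O(\epsilon)$.

The quota prevents the refilling seen in Example 1. The lottery supplies a safe direction of movement. The groups are copies of one population, facing the same delays and permit prices. A surcharged group can therefore differ from group 0 only by taking routes of no greater marginal cost.

The proof uses only that the first term of (2) lies in $[0,\Lambda]$, is measurable in $x$, and is continuous in $f$. Theorem 2 thus also holds for nonlinear values of time and arbitrary personal route preferences, provided that money enters costs additively.

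### C. Local markets recover the full-information tolls

The *one-shot permit mechanism* imposes (4) and (5) with $q_e=f_e$, the current total flow. It needs no memory, and its equilibria are the steady states of the permit mechanism.

**Theorem 3.** *On every routing problem, the one-shot permit mechanism has an equilibrium, and every equilibrium flow is optimal. Its equilibrium price vectors $\pi$ are exactly the nonnegative fixed tolls under which some optimal flow is a Nash flow.*

### D. A floor can replace either of the other resources

Now let $S_{\rm L}>0$, put $\bar v=1/S_{\rm L}$, and fix $\kappa\ge\bar v$. In the next two mechanisms an edge remembers only its untolled flow $f_e^0$.

The *two-tier toll* is anonymous. It charges

$$\tau_e=(\kappa+\bar v\zeta_e)\,m_e(f_e),\qquad \zeta_e=\operatorname{sign}(f_e-f_e^0), \tag{6}$$

where $\zeta_e$ may take any value in $[-1,1]$ if $f_e=f_e^0$.

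The *split toll* is posted and uses a fair coin. Let $\sigma_e$ be the slope of the chord of $\ell_e$ between $f_e^0$ and $f_e$, or the derivative if these coincide. Put

$$\rho_e=\tfrac12\sigma_e(g_e^2-g_e^1),\qquad c_e=\kappa m_e+\bar v\operatorname{median}\{-m_e,\rho_e,m_e\},$$

with $m_e=m_e(f_e)$. The two groups pay

$$\tau_e^1=c_e+\bar v\,\ell_e(f_e),\qquad \tau_e^2=c_e+\bar v\,\ell_e(f_e^0). \tag{7}$$

**Theorem 4.** *Under either (6) or (7), tolls are nonnegative and an equilibrium exists. Every equilibrium satisfies*

$$\mathcal L(f)\le\mathcal L(f^0),\qquad \mathcal L(f)-\mathcal L^*\le\frac{4\langle m(f),f\rangle+2\mathcal L(f^0)}{\kappa S_{\rm L}}.$$

*On $\mathcal G_d$, the second bound is at most $(4d+6)\,\mathcal L(f^0)/(\kappa S_{\rm L})$.*

Thus a single day of observation gives perversity index 1 and price of anarchy $1+O_d(1/(\kappa S_{\rm L}))$ on $\mathcal G_d$, whatever the size of the network.

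## IV. Posted tolls reach the optimum with bounded payments

If clearing prices are unavailable, we can replace (5) by the continuous price

$$\pi_e=K_t\max\{0,\ g_e^0-f_e^{t-1}\},\qquad K_t>0,\quad \sum_{t\ge1}1/K_t<\infty. \tag{8}$$

**Theorem 5.** *Let $S_{\rm L}\ge0$. Under (4) and (8), equilibria exist, and every equilibrium has all $\pi_e\le B$, with $B$ as in Theorem 2. In every run, $\mathcal L(f^t)\to\mathcal L^*$ and*

$$\mathcal L(f^t)\le\mathcal L(f^0)+B\sum_e m_e(r)\sum_{i\ge1}\frac1{K_i}\qquad\text{for all }t.$$

When $\bar\theta<\infty$, daily payments therefore stay bounded, unlike those under the tolls $\kappa m_e$ of [10]. By Theorem 1, the harm term cannot be eliminated when $S_{\rm L}=0$.

When $S_{\rm L}=0$, some users must face large tolls under any mechanism with price of anarchy 1. Suppose that a run on a single edge, with latency $\xi$ and unit demand, kept all tolls below $K$. Add a parallel edge of constant latency $3/2$, and give every user a value of time above $2K$. The same run remains possible with the new edge unused, although it is no longer optimal.

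## V. Conclusion

Local taxes can improve congestion on all networks, up to the optimum, with no risk of increasing it. Any two of a floor, a lottery and clearing prices make this possible, and no single one does.

Our guarantees concern total latency rather than individual welfare. They assume fixed demand, a continuum of users, and equilibrium on each day. The negative half of Theorem 1 uses several origin–destination pairs, and we leave open whether fewer resources suffice when there is only one.

## References

[1] M. Beckmann, C. B. McGuire, and C. B. Winsten, *Studies in the Economics of Transportation*. Yale Univ. Press, 1956.

[2] W. H. Sandholm, "Evolutionary implementation and congestion pricing," *Rev. Econ. Stud.*, 2002.

[3] R. Cole, Y. Dodis, and T. Roughgarden, "Pricing network edges for heterogeneous selfish users," *STOC*, 2003.

[4] L. Fleischer, K. Jain, and M. Mahdian, "Tolls for heterogeneous selfish users in multicommodity networks and generalized congestion games," *FOCS*, 2004.

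[5] G. Karakostas and S. Kolliopoulos, "Edge pricing of multicommodity networks for heterogeneous selfish users," *FOCS*, 2004.

[6] H. Yang and H.-J. Huang, "The multi-class, multi-criteria traffic network equilibrium and systems optimum problem," *Transp. Res. B*, 2004.

[7] P. N. Brown and J. R. Marden, "Can taxes improve congestion on all networks?" arXiv:1911.10181, 2019.

[8] T. Roughgarden, "The price of anarchy is independent of the network topology," *J. Comput. Syst. Sci.*, 2003.

[9] L. Fleischer, "Linear tolls suffice: New bounds and algorithms for tolls in single source networks," *Theor. Comput. Sci.*, 2005.

[10] P. N. Brown and J. R. Marden, "Optimal mechanisms for robust coordination in congestion games," *IEEE Trans. Autom. Control*, 2018.

[11] B. L. Ferguson, P. N. Brown, and J. R. Marden, "The effectiveness of subsidies and tolls in congestion games," arXiv:2102.09655, 2021.

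[12] C. Hill and P. N. Brown, "Altruism improves congestion in series-parallel nonatomic congestion games," arXiv:2404.07302, 2024.

[13] H. Yang, Q. Meng, and D.-H. Lee, "Trial-and-error implementation of marginal-cost pricing on networks in the absence of demand functions," *Transp. Res. B*, 2004.

[14] U. Bhaskar, K. Ligett, L. J. Schulman, and C. Swamy, "Achieving target equilibria in network routing games without knowing the latency functions," *FOCS*, 2014.

[15] G. Como and R. Maggistro, "Distributed dynamic pricing of multiscale transportation networks," arXiv:1902.00946, 2019.

[16] D. Jalota, K. Gopalakrishnan, N. Azizan, R. Johari, and M. Pavone, "Online learning for traffic routing under unknown preferences," *AISTATS*, 2023.

[17] S. Fujishima, "From aggregate observations to social optimum: An adaptive pricing scheme in heterogeneous congestion games," arXiv:2512.17157, 2025.

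[18] K. Wada and T. Akamatsu, "A hybrid implementation mechanism of tradable network permits system which obviates path enumeration," *Transp. Res. E*, 2013.

[19] S. Wager and K. Xu, "Experimenting in equilibrium," arXiv:1903.02124, 2019.

[20] G. Vasileiou, L. Zhang, and S. Zhang, "Incentive design without hypergradients: A social-gradient method," arXiv:2604.11346, 2026.

[21] M. Frank and P. Wolfe, "An algorithm for quadratic programming," *Naval Res. Logist. Q.*, 1956.

[22] M. J. Roberts and M. Spence, "Effluent charges and licenses under uncertainty," *J. Public Econ.*, 1976.

## APPENDIX: Proofs

### Proof of Lemma 1.1

In a test problem, every edge has latency 1 on day 0. The day-0 Nash condition therefore says that users take paths with the fewest edges.

We construct finite toll vectors $\lambda^1,\lambda^2,\dots$, each indexed by that day's tickets, with the following property. On every test problem, a run results if all users keep their day-0 paths and every edge charges $\lambda^t$ on day $t$.

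Suppose that this has been done through day $t-1$. All X-edges in all test problems then have the same history, and hence the same rule $R_X$ on day $t$. Likewise, all Y-edges have the same rule $R_Y$. Write $R_X(\xi)$ and $R_Y(\xi)$ for their values when all group flows equal $\xi$.

If $R_X(1)$ and $R_Y(b)$ share a finite point, take it as $\lambda^t$. Each user then finds all edges equally costly, so the day-0 paths remain optimal. We assume that there is no such point and show that $T$ is perverse.

A single edge is a test problem and must have an equilibrium, so both sets contain finite points. Also, $T$ is posted or anonymous. If it is posted, the two sets are distinct points. If it is anonymous, they are disjoint closed intervals.

By upper hemicontinuity, there are then a ticket $j$, numbers $a<a'$, and $\delta_0\in(0,b]$ with the following property. Whenever all group flows are within $\delta_0$ of their day-0 values, ticket $j$ pays at most $a$ on one kind of edge and at least $a'$ on the other.

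**The networks.** Take a *trunk* of $M$ X-edges in series, and finitely many *mobile commodities*. Each has its own origin and destination and exactly two paths:

- a *trunk route*, made of a private on-ramp, the trunk, and a private off-ramp;
- a private *bypass* of at least two edges.

Ramps are nonempty paths. Every edge is the only path between its endpoints. We can therefore add captive users on each edge to bring its day-0 flow up to $1$ or $b$.

For any flow $f$, put $\Delta=f-f^0$. Since $\xi^{d+1}-1\ge(d+1)(\xi-1)$,

$$\mathcal L(f)-\mathcal L(f^0)\ \ge\ \sum_e\Delta_e+d\sum_{\text{X-edges }e}\Delta_e. \tag{9}$$

**Case 1: X-edges are the cheaper kind.** Use one mobile commodity, of mass $\delta\le\delta_0$ and any admissible value of time $v$. Its ramps are single X-edges. Its bypass has $M+1$ Y-edges and is used on day 0. Choose $\delta$ small and then $M$ large, so that

$$(M+2)\big(v(1+\delta)^d+a\big)<(M+1)(v+a').$$

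In every equilibrium on day $t$, the mobile users with ticket $j$ take the trunk route. Both sums in (9) are then positive.

**Case 2: X-edges are the dearer kind, and $S_{\rm L}=0$.** Use two mobile commodities, whose ramps are single Y-edges.

The *leavers* have mass $\delta\le\delta_0/2$ and any admissible value of time $v$. Their bypass has $M+3$ Y-edges, and they take the trunk route on day 0. Choose $\delta$ small and then $M$ large, so that

$$M\big(v(1-\delta)^d+a'\big)>(M+3)(v+a).$$

The *joiners* have mass at most $2\delta$ and a large value of time $v'$. Their bypass has $M+2$ Y-edges and is used on day 0.

At all feasible group flows, leavers with ticket $j$ strictly prefer their bypass. Put $\eta=w_j\delta/(2dM)$. By (9), an equilibrium with trunk flow at least $1-\eta$ raises total latency by at least $w_j\delta-dM\eta>0$. We now produce one.

*If $T$ is posted,* give the joiners mass $2\delta$. Choose finitely many tickets of total probability at least $1/2$. By continuity, their tolls are bounded by a constant $K$ that does not depend on $v'$. Take $v'>(M+2)K/(M\eta)$, and consider any equilibrium.

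Suppose that its trunk flow is below $1-\eta$. Then the trunk route saves the joiners at least $M\eta$ in time, so all joiners with the chosen tickets take it. Their mass is at least $\delta$, and the captive mass is $1-\delta$. The trunk flow is then at least $1$, a contradiction.

*If $T$ is anonymous,* then $R_X(1-\eta)$ contains a finite toll. To see this, take the same network with leavers of mass $\eta$ and no joiners. It has an equilibrium, and the trunk flow in that equilibrium is $1-\eta$.

Now give the leavers mass $\delta$ and the joiners mass $\delta-\eta$. Send all leavers to their bypass and all joiners to the trunk, which then carries $1-\eta$. Fix finite permitted tolls at this flow. For $v'$ large enough, this is an equilibrium.

**Case 3: X-edges are the dearer kind, and $S_{\rm L}>0$.** Now $T$ is both anonymous and posted. The rules are continuous functions $\tau_X$ and $\tau_Y$, with $\gamma=\tau_X(1)-\tau_Y(b)>0$. Fix admissible values of time $v_1>v_2$. For $\eta\in(0,1/2)$, let

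$$D_i=v_i\big((1-\eta)^d-1\big)+\tau_X(1-\eta)-\tau_X(1).$$

This is the change in the cost of an X-edge, for value of time $v_i$, when its flow drops by $\eta$. We have $D_2-D_1\ge(v_1-v_2)\eta$, and $D_2\to0$ as $\eta\to0$. We can therefore fix $\eta$ such that

$$\Gamma:=(\tfrac12+\eta)D_2-\tfrac12D_1\ \ge\ \eta\big(\tfrac12(v_1-v_2)+D_2\big)>0.$$

Fix $M>3\gamma/\Gamma$, and put

$$k_1=\lfloor-MD_1/\gamma\rfloor-1,\qquad k_2=\lceil-MD_2/\gamma\rceil+1.$$

Class 1 has mass $1/2$ and value of time $v_1$, and uses bypasses on day 0. Class 2 has mass $1/2+\eta$ and value of time $v_2$, and uses the trunk on day 0. Divide each class into $N$ equal mobile commodities, with $N\ge1/b$.

A commodity of class $i$ has an on-ramp of $|k_i|+1$ X-edges and an off-ramp of $|k_i|+1$ Y-edges. Its bypass has $M+2|k_i|+2$ edges, of which $M+|k_i|+1-k_i$ are X-edges. Its two paths thus have equal length, and the trunk route has $k_i$ more X-edges than the bypass.

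Let every mobile user switch paths. The trunk flow becomes $1-\eta$, and each private edge's flow changes by at most $1/N$. As $N\to\infty$, the cost of the trunk route minus that of the bypass tends to $\gamma k_i+MD_i$. This limit is at most $-\gamma$ for class 1 and at least $\gamma$ for class 2. For large $N$, the new flow is therefore an equilibrium.

In (9), the first sum is zero. The sum over X-edges is

$$\tfrac12k_1-(\tfrac12+\eta)k_2\ \ge\ M\Gamma/\gamma-3>0.$$

Each case contradicts $\mathrm{PI}(\mathcal G_d,T)=1$, which completes the induction. ∎

### Proofs for Theorem 2

**Lemma 2.1.** *Let $f\in F$, $m=m(f)$, $\pi\in\mathbb R_+^E$, and $g^j\in\mathrm{BR}(f,\pi+\theta_jm)$ for all $j$. Then:*

1. *$\langle m,g^j\rangle$ is nonincreasing in $j$;*
2. *$\theta_j\langle m,g^j-z\rangle\le r\Lambda+\langle\pi,z-g^j\rangle$ for all $z\in F$;*
3. *for all large $j$, the flow $g^j$ minimizes $\langle m,\cdot\rangle$ over $F$.*

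*Proof.* Suppose that a user chooses $p$ with ticket $i$ and $p'$ with ticket $j>i$. Adding the two optimality conditions gives $(\theta_j-\theta_i)(m(p')-m(p))\le0$. Integrating over users proves item 1.

The toll on a chosen path exceeds that on any alternative by at most $\Lambda$. Integrating proves item 2.

There are finitely many paths. For large $j$, every positive difference in $m(p)$, multiplied by $\theta_j$, exceeds $\Lambda+\sum_e\pi_e$. Group $j$ then uses only $m$-shortest paths, which proves item 3. ∎

Clearing prices need not be unique or bounded. The next lemma splits them into a bounded part and a part under which all used paths are shortest.

**Lemma 2.2.** *Every routing problem has a constant $B$ with the following property. If $\pi\ge0$ and $h\in\mathrm{BR}(f,\pi)$, then $\pi=\pi'+\nu$, where $0\le\pi_e'<B$ for all $e$, $\nu\ge0$, and $h$ minimizes $\langle\nu,\cdot\rangle$ over $F$. If the users share an origin, one can take $B=(n+1)\Lambda$.*

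*Proof.* Let $S$ be the set of paths carrying positive mass in a best-response assignment that generates $h$. Then $\pi$ belongs to the polyhedron

$$Q_S=\{y\ge0:\ y(p)\le y(p')+\Lambda\ \text{ for all }p\in S\text{ and all }p'\text{ with the same endpoints}\}.$$

By the Minkowski–Weyl theorem, $Q_S$ is the sum of a polytope contained in it and its recession cone. That cone consists of the $\nu\ge0$ under which every path in $S$ is shortest. There are finitely many sets $S$, so a single $B$ strictly bounds all the polytopes.

Now suppose that there is a common origin, and delete the vertices unreachable from it. Let $D(u)$ be the $\pi$-distance from the origin to $u$. The reduced costs $\pi_e-D(w)+D(u)$ of edges $e=(u,w)$ are nonnegative, and they sum to at most $\Lambda$ along each path in $S$. Every used edge therefore satisfies

$$\pi_e\le D(w)-D(u)+\Lambda.$$

Sort the values of $D$. Let $\psi$ be continuous, with slope 0 on the gaps of length at most $\Lambda$ and slope 1 on the other gaps. Put $\nu_e=\psi(D(w))-\psi(D(u))$ on used edges, and $\nu_e=\pi_e$ on unused edges.

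If a used edge has $D(w)<D(u)$, the difference is at most $\Lambda$, so $\nu_e=0$ and $\pi_e\le\Lambda$. Every other used edge has $0\le\nu_e\le\pi_e$ and $\pi_e-\nu_e\le\Lambda+(n-1)\Lambda$. Finally, $\nu_e\ge\psi(D(w))-\psi(D(u))$ on all edges, with equality on used edges. Hence the paths in $S$ are $\nu$-shortest. ∎

*Proof of Theorem 2.* Throughout, write $h=g^0$.

**Existence.** Fix a quota $q\in F$. Apply Kakutani's theorem on $F\times F\times[0,B]^E$ to the correspondence that sends $(f,h,\pi)$ to

$$\Big(w_0h+\sum_{j\ge1}w_j\mathrm{BR}(f,\pi+\theta_jm(f))\Big)\times\mathrm{BR}(f,\pi)\times\operatorname*{arg\,max}_{y\in[0,B]^E}\langle y,h-q\rangle.$$

At a fixed point, $\pi_e=0$ where $h_e<q_e$, and $\pi_e=B$ where $h_e>q_e$. The vector $\nu$ of Lemma 2.2 is zero on the first set of edges and positive on the second. Since $\langle\nu,h-q\rangle\le0$, the second set is empty. Thus (5) holds, which proves item 1.

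**Monotonicity.** Consider any equilibrium on day $t$. Write $q=f^{t-1}$, $f=f^t$ and $m=m(f)$. Lemma 2.1 and the quota give

$$\langle m,g^j\rangle\le\langle m,h\rangle\le\langle m,q\rangle\qquad\text{for all }j. \tag{10}$$

We also have the identity

$$\mathcal L(q)-\mathcal L(f)=\sum_e\int_{f_e}^{q_e}\big(m_e(\xi)-m_e(f_e)\big)\,d\xi+\sum_jw_j\langle m,q-g^j\rangle. \tag{11}$$

Every term on the right is nonnegative, by (10) and the monotonicity of $m_e$. Hence $\mathcal L(f)\le\mathcal L(q)$.

**Convergence.** Let $t\ge2$, and suppose that $\delta=\mathcal L(q)-\mathcal L^*>0$. By item 3 of Lemma 2.1, one of yesterday's group flows, say $z$, minimizes $\langle m(q),\cdot\rangle$ over $F$. By convexity,

$$\langle m(q),q-z\rangle\ge\langle m(q),q-f^*\rangle\ge\delta. \tag{12}$$

We first show that today's prices, however large, cannot block a move toward $z$. Decompose $\pi=\pi'+\nu$ by Lemma 2.2. If $\nu_e>0$, then $\pi_e>0$ and so $h_e=q_e$. Hence $q$ also minimizes $\langle\nu,\cdot\rangle$ over $F$.

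Now $q$ is a convex combination of points of $F$ in which $z$ has positive weight. Therefore $z$ minimizes $\langle\nu,\cdot\rangle$ as well, and $\langle\nu,z-g^j\rangle\le0$. Item 2 of Lemma 2.1 gives, for $j\ge1$,

$$\langle m,g^j-z\rangle\le C/\theta_j,\qquad C:=r\Lambda+r|E|B. \tag{13}$$

Put $W(u)=\sum_{j:\theta_j\ge u}w_j>0$ and $\epsilon=\delta/(2r|E|)$. There are two cases.

- Suppose that $|m_e(f_e)-m_e(q_e)|\le\epsilon$ for all $e$. Then (12) gives $\langle m,q-z\rangle\ge\delta/2$. By (13), every group with $\theta_j\ge4C/\delta$ has $\langle m,q-g^j\rangle\ge\delta/4$. So (11) is at least $\frac\delta4W(4C/\delta)$.
- Otherwise, some edge has $|m_e(f_e)-m_e(q_e)|>\epsilon$. By uniform continuity, there is a positive nondecreasing function $\omega$ such that every $m_e$ varies by at most $\epsilon/2$ on subintervals of $[0,r]$ of length at most $\omega(\epsilon)$. The part of that edge's integral within $\omega(\epsilon)$ of $q_e$ contributes at least $\frac\epsilon2\omega(\epsilon)$ to (11).

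Writing $\delta_t=\mathcal L(f^t)-\mathcal L^*$, we obtain $\delta_t\le\delta_{t-1}-\varphi(\delta_{t-1})$, where

$$\varphi(\delta)=\min\Big\{\tfrac\delta4W(4C/\delta),\ \tfrac\epsilon2\omega(\epsilon)\Big\}.$$

This function is positive and nondecreasing, so $\delta_t\to0$. This proves item 2.

**Rate and payments.** Under the hypotheses of item 3, $\omega$ can be taken linear. Hence $\varphi(\delta)\ge c'\delta^{1+a}$ on $(0,\delta_0]$ for some $c'>0$. As long as $\delta_t>0$, Bernoulli's inequality gives $\delta_t^{-a}\ge\delta_{t-1}^{-a}+ac'$. This proves item 3.

Finally, $\theta_j$ increases with $j$, while $\langle m,g^j\rangle$ is nonincreasing. Chebyshev's sum inequality gives $\sum_jw_j\theta_j\langle m,g^j\rangle\le\bar\theta\langle m,f\rangle$, which is item 4. ∎

### Proof of Theorem 3

In any equilibrium, (10) holds with $q=f$. Since $\langle m,f\rangle=\sum_jw_j\langle m,g^j\rangle$, we must have $\langle m,g^j\rangle=\langle m,f\rangle$ for all $j$. By item 3 of Lemma 2.1, $f$ minimizes $\langle m(f),\cdot\rangle$ over $F$. Hence $f$ is optimal.

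Moreover, $h=g^0$ is feasible and $h\le f$. So $h$ is optimal too, and $h_e\ell_e(h_e)=f_e\ell_e(f_e)$ on every edge. Where $h_e<f_e$, this forces both latencies to be zero. Thus $h$ and $f$ have the same latencies, and $h\in\mathrm{BR}(h,\pi)$. That is, $h$ is an optimal Nash flow under the fixed tolls $\pi$.

Conversely, let an optimal flow $f$ be a Nash flow under fixed tolls $\pi\ge0$. By optimality, its assignment uses only $m(f)$-shortest paths. The assignment therefore remains a best response after any surcharge $\theta_jm(f)$ is added. Setting $g^j=f$ for all $j$ gives an equilibrium with prices $\pi$.

Such fixed tolls are known to exist [4]–[6]. For our populations, apply the existence argument of Theorem 2 with $q=f^*$ and ticket 0 alone. It gives a Nash flow $f\le f^*$ under some $\pi\ge0$, and this flow is optimal. ∎

### Proofs for Theorem 4

Tolls are nonnegative because $\kappa\ge\bar v$. On a given problem, both rules are bounded and have convex values and closed graphs. Kakutani's theorem therefore gives an equilibrium.

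Fix an equilibrium $f$ and write

$$\Delta=f-f^0,\qquad \ell_e^0=\ell_e(f_e^0),\qquad u_e=\ell_e(f_e)-\ell_e^0,\qquad H_e=f_e\ell_e(f_e)-f_e^0\ell_e^0.$$

To rule out harm, we must show that $\sum_eH_e\le0$. By convexity, $H_e\le m_e\Delta_e$.

**The two-tier toll does no harm.** Suppose that user $x$ took $p^0$ on day 0 and now takes $p$. Since $\ell^0(p)\ge\ell^0(p^0)$, the optimality of $p$ implies

$$\tau(p)-\tau(p^0)\le v_x\big(u(p^0)-u(p)\big).$$

Integrate over users, and consider the right side edge by edge. If $\Delta_e\ge0$, the edge contributes at most $\bar vf_e^0u_e\le\bar vH_e$. If $\Delta_e<0$, it contributes at most $\bar vf_e|u_e|\le\bar v|H_e|$. Hence

$$\langle\tau,\Delta\rangle\le\bar v\sum_e|H_e|.$$

On the other hand, (6) gives $\tau_e\Delta_e\ge(\kappa+\bar v\zeta_e)H_e=\kappa H_e+\bar v|H_e|$. Therefore $\sum_eH_e\le0$.

**The split toll does no harm.** Fix a user with value of time $v\le\bar v$, and put

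$$k=(v+\bar v)\ell^0+\bar vu+c.$$

By (7), the user's path $p_1$ in group 1 minimizes $k+vu$, and its path $p_2$ in group 2 minimizes $k-(\bar v-v)u$. So for every available path $p$,

$$k(p_1)-k(p)\le v\big(u(p)-u(p_1)\big),\qquad k(p_2)-k(p)\le(\bar v-v)\big(u(p_2)-u(p)\big). \tag{14}$$

Let $D=u(p_2)-u(p_1)$. Taking $p=p_2$ in the first inequality and $p=p_1$ in the second shows that $D\ge0$ and $|k(p_1)-k(p_2)|\le\bar vD$. We claim that

$$k(p_1)+k(p_2)-2k(p)\le\bar vD\qquad\text{for all available }p. \tag{15}$$

If $u(p_1)\le u(p)\le u(p_2)$, add the inequalities in (14). Otherwise, one of them gives $k(p)\ge\min\{k(p_1),k(p_2)\}$. The left side of (15) is then at most $|k(p_1)-k(p_2)|$, which proves the claim.

Apply (15) to the day-0 path. The terms in $\ell^0$ contribute a nonnegative amount to the left side and can be dropped. What remains does not involve $v$. Integrating over users and using $u_e=\sigma_e\Delta_e$ gives

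$$2\langle c+\bar vu,\Delta\rangle\le\bar v\langle u,g^2-g^1\rangle=2\bar v\langle\rho,\Delta\rangle.$$

Since $\langle u,\Delta\rangle\ge0$, we have $\langle c-\bar v\rho,\Delta\rangle\le0$. It remains to check that $(c_e-\bar v\rho_e)\Delta_e\ge\kappa H_e$ on each edge.

Put $\mu_e=\ell_e^0+\sigma_ef_e$, so that $H_e=\mu_e\Delta_e$. Because $|g_e^2-g_e^1|\le2f_e$, we have $|\rho_e|\le\mu_e$.

- If $\Delta_e>0$, then $\mu_e\le m_e$. The median equals $\rho_e$, so $c_e-\bar v\rho_e=\kappa m_e\ge\kappa\mu_e$.
- If $\Delta_e<0$, then $\mu_e\ge m_e$. The median exceeds $\rho_e$ by at most $\mu_e-m_e$. So $c_e-\bar v\rho_e\le\kappa m_e+\bar v(\mu_e-m_e)\le\kappa\mu_e$.

Hence $\sum_eH_e\le0$.

**Both tolls are nearly optimal.** Under either mechanism, every user's cost on edge $e$ lies between $(\kappa-\bar v)m_e$ and $(\kappa+3\bar v)m_e+\bar v\ell_e^0$. Comparing each user's path with its path in an optimal assignment gives

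$$(\kappa-\bar v)\langle m,f\rangle\le(\kappa+3\bar v)\langle m,f^*\rangle+\bar v\langle\ell^0,f^*\rangle.$$

Since $\ell_e$ is nondecreasing, $\ell_e^0f_e^*\le\max\{f_e^0\ell_e^0,\ f_e^*\ell_e(f_e^*)\}$. Thus $\langle\ell^0,f^*\rangle\le2\mathcal L(f^0)$. By convexity,

$$\mathcal L(f)-\mathcal L^*\le\langle m,f-f^*\rangle\le\frac{\bar v}{\kappa+3\bar v}\Big(4\langle m,f\rangle+2\mathcal L(f^0)\Big).$$

On $\mathcal G_d$, we also have $\langle m,f\rangle\le(d+1)\mathcal L(f)\le(d+1)\mathcal L(f^0)$. ∎

### Proof of Theorem 5

The tolls are continuous functions of $(f,h)$, so Kakutani's theorem on $F\times F$ gives an equilibrium.

Take any equilibrium on day $t$, with $q=f^{t-1}$, and decompose $\pi$ by Lemma 2.2. By (8), $\nu_e>0$ only where $h_e>q_e$. Since $\langle\nu,h-q\rangle\le0$, we get $\nu=0$. Hence $\pi_e<B$ and $h_e\le q_e+B/K_t$ on every edge.

Put $A=B\sum_em_e(r)$ and $\delta_t=\mathcal L(f^t)-\mathcal L^*$. By convexity,

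$$\delta_t-\delta_{t-1}\le\langle m,f-q\rangle\le\frac A{K_t}-\sum_jw_j\langle m,h-g^j\rangle.$$

Every term of the last sum is nonnegative by Lemma 2.1. Summing over days gives the bound on harm. It also follows that $\delta_t-A\sum_{i\le t}1/K_i$ is nonincreasing and bounded below, so $\delta_t$ converges.

Lemma 2.1 further gives $\langle m,h-f^*\rangle\ge\langle m,f-f^*\rangle\ge\delta_t$. For $j\ge1$ it gives $\langle m,g^j-f^*\rangle\le C/\theta_j$, with $C$ as in (13). Whenever $\delta_t>0$, we therefore have

$$\delta_t-\delta_{t-1}\le\frac A{K_t}-\frac{\delta_t}2\,W(2C/\delta_t).$$

If $\delta_t$ had a positive limit, the right side would eventually stay below a negative constant, which is impossible. Hence $\delta_t\to0$. ∎
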